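\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rtr}{Re\,tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Long-range order of the dressed Higgs field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dressing of Dirac's type, depending on the gauge field alone, is constructed
for the lattice Higgs model in dimension $d\geq4$ with any compact matrix
gauge group $G$ and a $G$-valued Higgs field. This includes the $SU(2)$ model
with a fundamental doublet of fixed length. The dressed Higgs field has
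long-range order once the hopping parameter exceeds a threshold which is
independent of the gauge coupling. For small hopping parameter no dressing has
this property. It follows that the spin-glass order parameter proposed by
Greensite and Matsuyama separates the Higgs regime from the confinement regime
across the whole phase diagram.
\end{abstract}

\section{Introduction}

The Higgs phase of a gauge theory is usually described as one in which the
scalar field acquires an expectation value. On the lattice this description
meets two obstacles. A local symmetry cannot break spontaneously \cite{eli}.
Moreover, when the scalar breaks the gauge group completely, the Higgs and the
confinement regimes are joined by a domain in which local expectations are
analytic \cite{os,fs}. A sharp distinction between the two must therefore be
nonlocal.

A natural candidate is the charged field dressed, in the manner of Dirac
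\cite{dir}, by a functional of the gauge field. Kennedy and King \cite{kk}
proved that this field has long-range order in the noncompact abelian model.
For the $SU(2)$ model in four dimensions, Greensite and Matsuyama
\cite{gm17,gm18,gm20} proposed to treat the gauge field as frozen disorder and
to identify the Higgs phase with a spin-glass phase of the scalar. They
conjectured, with numerical support, that the resulting transition divides the
entire phase diagram; see also \cite{gre}. For nonabelian continuous groups we
know of proofs of such order only on the two edges of the diagram: at inverse
gauge coupling $\beta=0$ \cite{abbe,gs}, and at $\beta=\infty$ \cite{fss}.

The simplest dressing is parallel transport from a fixed point, that is, a
radial gauge. It produces no order at any finite $\beta$. In quantum
electrodynamics the radial gauge is singular, and Herdegen \cite{her} repaired
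it by smearing the point from which the lines are drawn. The result is a gauge
of Dirac's class, built from the field alone and requiring no indefinite
metric. We borrow this idea. As an average of parallel transporters does not
lie in the group, we smear one scale at a time and return to the group after
each step.

We obtain in this way group-valued functions $V_x$ of the gauge field such that
\begin{equation}\label{main}
 \sup_x\,\ex{|V_x\phi_x-\phi_0|^2}\leq C/\kappa
 \qquad\text{for all}\quad \beta\geq0\,,\ \kappa\geq\kappa_0\,,
\end{equation}
where $\phi$ is the Higgs field, $\kappa$ is the hopping parameter, and $C$,
$\kappa_0$ depend only on the group and on the dimension $d\geq4$. This proves
the conjectured separation. The main difficulty is uniformity in $\beta$. The
mass of the vector bosons is expected to vanish as $\beta\to\infty$, so
exponential clustering cannot be relied upon. We use reflection positivity
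instead.

Section \ref{pre} defines the model and the order parameter. Section \ref{gs}
states the properties of Gibbs states which we need, and Section \ref{rg}
explains the failure of the radial gauge. The main results are stated and
proved in Section \ref{srg}. Section \ref{dis} relates them to earlier work,
and Section \ref{out} lists what remains open. The longer proofs for Section
\ref{gs} are given in the Appendix.

\section{Preliminaries}\label{pre}

Throughout, $d\geq4$. Positive constants $C$, $c$ depend only on $d$ and the
group, and $C_L$ may also depend on $L$. None of them depends on $\beta$,
$\kappa$, the state or the length scale. The symbol $\av$ denotes a uniform
average over a finite set.

\subsection{The group}

Let $G$ be a closed subgroup of $U(N)$ with no nonzero fixed vector, so that
$\int_Gg\,dg=0$. (Fixed vectors would only add a constant to the action.) We
write $|Y|$ for the Hilbert--Schmidt norm of a matrix and $\pr$ for the real
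orthogonal projection onto the Lie algebra of $G$. Then $\pr(Y^*)=-\pr(Y)$.

As $G$ is a compact submanifold of the matrices, the nearest-point map onto
$G$ is smooth within some distance $c$ of $G$. For $Y$ in the convex hull of
$G$ and $h\in G$, let $\Pi(Y;h)$ be the point of $G$ nearest to $Y$ if
$\operatorname{dist}(Y,G)<c/2$, and $h$ otherwise. For $g,g'\in G$ we have
\begin{gather}
 \Pi(gYg';ghg')=g\,\Pi(Y;h)g'\,,\qquad \Pi(Y^*;h^*)=\Pi(Y;h)^*\,,\label{Pi1}\\
 |\Pi(Y;h)-g|\leq C|Y-g|\,,\qquad |\Pi(Y;h)-1-\pr Y|\leq C|Y-1|^2\,.\label{Pi2}
\end{gather}
The last bound holds because $\pr$ is the derivative of the nearest-point map
at $1$.

\subsection{The model}

The variables are $\phi_x\in G$ on the sites and $U_{xy}=U_{yx}^*\in G$ on the
links of $\mZ^d$. For $\beta\geq0$ and $\kappa>0$, a Gibbs state $\ex{\cdot}$
is a probability measure whose conditional distributions in finite regions are
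given, with respect to Haar measure, by the weight
\begin{equation}\label{weight}
 \exp\Big(\beta\sum_p\Rtr U_p+\kappa\sum_{xy}\Rtr W_{xy}\Big)\,,\qquad
 W_{xy}=\phi_x^*U_{xy}\phi_y\,.
\end{equation}
Here $U_p$ is the product around the plaquette $p$. For $G=SU(2)$ the field
$\phi_x$ is a doublet of unit length, and for $G=U(1)$ we obtain the compact
abelian Higgs model.

Gauge transformations act by $U_{xy}\mapsto g_xU_{xy}g_y^*$,
$\phi_x\mapsto g_x\phi_x$. They leave $W$ and every Gibbs state invariant. A
state is \emph{periodic} if it is invariant under a subgroup of translations
of finite index; all limits of periodic boundary conditions are of this kind.
We write $\|F\|=\ex{|F|^2}^{1/2}$.

By $U(y,z)$ we denote the product of links along the staircase from $y$ to $z$
which adjusts the coordinates in the order $1,2,\ldots,d$. Then
$W(y,z)=\phi_y^*U(y,z)\phi_z$ is the corresponding product of the $W$'s.

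\subsection{Order parameter}

With $U$ frozen, \eqref{weight} is a spin system with the global symmetry
$\phi_x\mapsto\phi_xg$, called custodial. Its spontaneous breaking is measured
by the Edwards--Anderson parameter
\begin{equation}\label{q}
 q=\lim_{r\to\infty}\frac1N\,
 \big\|\mathrm{E}\big[\phi_0\mid U,\ (\phi_x)_{|x|\geq r}\big]\big\|^2\in[0,1]\,;
\end{equation}
the limit is monotone. Let $\Sigma=\mZ^3\times\{0\}$, which for $d=4$ is the
time-zero slice. We define $q_\Sigma$ by the same formula, conditioning only
on those of the listed variables which lie in $\Sigma$. Then $q_\Sigma\leq q$.
These are infinite-volume forms of the spacetime and the equal-time order
parameters of \cite{gm18,gm20}, with a boundary condition in place of a small
external field and with the squared modulus of the magnetization.

\section{Gibbs states}\label{gs}

\subsection{Reflection positivity}

The group $\Gc$ of isometries of $\mZ^d$ is generated by the reflections
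$\theta_H$ in the \emph{mirrors} $H=\{x_i=k/2\}$ and $H=\{x_i\pm x_j=k\}$,
$k\in\mZ$. The normal $\nu$ of a mirror is always taken of the form $\pm e_i$
or $\pm e_i\pm e_j$. We write $\tau_y$ for translations, $\nabla_y=\tau_y-1$,
and $\tau_i$, $\nabla_i$ when $y=e_i$.

To treat all mirrors alike we split each link at its midpoint,
$U_{xy}=U_{xm}U_{my}$, with $U_{xm}$ an independent Haar variable. An
\emph{observable} is a real bounded measurable function of finitely many
variables. It lies on one side of $H$ if these variables belong to one closed
half-space.

We prove in Appendix \ref{aprp} that \emph{every periodic Gibbs state is
$\Gc$-invariant and satisfies}
\begin{equation}\label{rp}
 \|F\|_H^2:=\ex{F\,\theta_HF}\geq0
\end{equation}
\emph{for every mirror $H$ and every observable $F$ on one side of it.}
Consequently, for $F$ and $F'$ on opposite sides of $H$,
\begin{equation}\label{cs}
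 |\ex{FF'}|\leq\|F\|_H\|F'\|_H\,,\qquad \|F\|_H\leq\|F\|\,.
\end{equation}
If $\nu$ points to the side of $F$, then positivity for $H$ and $H+\nu/2$
makes the following a bounded Stieltjes moment sequence. Thus, with some
positive measure $\rho$,
\begin{equation}\label{mom}
 \ex{\tau_\nu^tF\cdot\theta_HF}=\int_{[0,1]}\lambda^t\,d\rho(\lambda)\,,\qquad
 t=0,1,\ldots
\end{equation}

Translation-invariant Gibbs states are mixtures of ergodic ones
\cite[Ch.~14]{geo}, and our dressing will not depend on the state. In proving
\eqref{main} we may therefore assume that the state is ergodic, and we do so.
In order to break ties symmetrically, we also attach to the sites independent
labels, uniform in $[0,1]$. Invariance and ergodicity persist. So does
\eqref{rp}, as one sees by first integrating out the labels off $H$.

\subsection{Decay of correlations}\label{dec}

Choose a scale $\ell\in\mathbb N$ and $m\geq3$ of the coordinate directions.
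We project all positions onto these directions and measure them in units of
$\ell$. The isometry group $\Gc_m$ of $\mZ^m$ then acts as a subgroup of
$\Gc$, and mirrors, $\tau$ and $\nabla$ refer to it. Relations
\eqref{rp}--\eqref{mom} remain true. An observable has \emph{range} $w$ if its
variables project into the ball $|x|\leq w$. We call $gF$, $g\in\Gc_m$, an
image of $F$ with centre $g0$, and put
\[
 a_F(r)=\sup\big\{|\ex{gF\cdot g'F}|:\ g,g'\in\Gc_m\,,\ |g0-g'0|\geq r\big\}\,.
\]
In the next three statements all observables have range $w$. The constants
depend on $w$, which is at most $3$ in the applications, but not on $\ell$.

\begin{itemize}
\item[(a)] If $F$ changes sign under the reflection in $x_1=0$, or in
$x_1=\frac12$, then
\begin{equation}\label{odd}
 a_F(r)\leq C\|F\|^2(1+r)^{-m}\,.
\end{equation}
Moreover, any average $\Psi$ of translates of $F$ parallel to that mirror
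satisfies
\begin{equation}\label{line}
 \sum_{t\in\mZ}|\ex{\Psi\,\tau_1^t\Psi}|\leq C\|\Psi\|^2\,.
\end{equation}

\item[(b)] If $\ex{O}=0$, then
\begin{equation}\label{even}
 a_O(r)\leq C\|O\|^2(1+r)^{2-m}\,,\qquad
 a_{\nabla_iO}(r)\leq C\|O\|^2(1+r)^{-m}\,.
\end{equation}

\item[(c)] Let the chosen directions be $2,3,4$. Let $O$ depend only on
variables in the hyperplane $x_4=0$, with $|O|\leq1$, $\ex{O}=0$ and
$\|O\|=\sigma$. Let $O_Q=\av_{y\in Q}\tau_yO$, where $Q$ is a square of
$L\times L$ sites in the $(2,3)$-plane and $L=M^{19}$ with an integer
$M\geq C$. Then
\begin{equation}\label{four}
 \|O_Q^2\|\leq C\sigma(LM)^{-1/2}+\sigma^2\,.
\end{equation}
\end{itemize}
The directions may of course be permuted. Statements (a) and (b) are proved in
Appendix \ref{apdec}, and (c) in Appendix \ref{apfour}. From (b) alone one
would get $C\sigma L^{-1/2}$ in \eqref{four}. The extra factor $M^{-1/2}$ is
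what allows us to reach $d=4$.

\subsection{A single link}

The size of $\kappa$ enters the proof of \eqref{main} only through the bound
\begin{equation}\label{link}
 \|W_{xy}-1\|^2\leq C/\kappa\,.
\end{equation}
To prove it, put $\delta=\kappa^{-1/2}$, fix $g\in G$, and let $P_g$ be the
probability that $|W_{0e_1}-g|\leq\delta$. Let
$\Lambda=\{0,\ldots,2^j\}\times\{0,\ldots,2^j-1\}^{d-1}$. Let $E$ be the event
that $|W_e-g|\leq\delta$ for all $2^{jd}$ links of $\Lambda$ parallel to
$e_1$, oriented from even to odd $x_1$. We apply \eqref{cs} with $F'=1$
repeatedly, using mirrors through sites in direction $1$ and through midpoints
in the other directions. This gives
$P_g\leq\operatorname{Prob}(E)^{2^{-jd}}$.

Now substitute $\phi_x\mapsto\phi_xg^*$ at the sites of $\Lambda$ with odd
$x_1$. The plaquette terms and the transverse link terms inside $\Lambda$ do
not change. Since $\Rtr W=N-\frac12|W-1|^2$, on $E$ the exponent in
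\eqref{weight} increases by at least $\frac14\kappa|g-1|^2-1$ for each of the
$2^{jd}$ links. Only $O(2^{j(d-1)})$ other terms change. Letting $j\to\infty$
we obtain
\[
 P_g\leq\exp\big(1-\tfrac14\kappa|g-1|^2\big)\,.
\]
A maximal $\delta$-separated subset of $G$ has at most $(2t+1)^{2N^2}$ points
within distance $t\delta$ of $1$. Summation over this subset gives
\eqref{link}.

\section{Radial gauge}\label{rg}

The lattice analogue of the radial gauge is $V_x=U(0,x)$, for which
$\phi_0^*V_x\phi_x=W(0,x)$. Condition on all variables except the links of the
longest leg of the staircase. These links share no plaquette, so their $W_e$
are conditionally independent. Each has a Haar density bounded below by some
$b=b(\beta,\kappa)>0$. As $\int g\,dg=0$, its conditional mean has operator
norm at most $1-b$. Hence
\[
 |\ex{\Rtr\phi_0^*\,U(0,x)\phi_x}|\leq N(1-b)^{\max_i|x_i|}\,.
\]
This is the familiar absence of order in axial gauges \cite{fms}.

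The linear approximation $W_e\approx1+A_e$ suggests a remedy. A dressing of
Dirac's class gives $\phi_0^*V_x\phi_x\approx1+\sum_er_eA_e$, where $r$ is a
unit flow from $0$ to $x$. If $A$ fluctuates no more than white noise, the
error is governed by $\sum_er_e^2$. For a single path this sum grows with
$|x|$. In three dimensions a smeared bundle of paths has a flow decaying as
the inverse square of the distance from the endpoints, and the sum stays
bounded.

\section{Smeared radial gauge}\label{srg}

Our {\bf main results} are the following. \emph{There are a number
$\kappa_0$ and measurable $G$-valued functions $V_x(U)$, $x\in\mZ^d$,
depending only on $d\geq4$ and $G$, with the properties below. The estimates
hold for every $\beta\geq0$ and every periodic Gibbs state.}
\begin{itemize}
\item[(i)] \emph{$V_x$ depends on finitely many links, all of them in $\Sigma$
if $x\in\Sigma$. Under gauge transformations $V_x\mapsto g_0V_xg_x^*$.}
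\item[(ii)] \emph{For $\kappa\geq\kappa_0$ the bound \eqref{main} holds, and
$q\geq q_\Sigma\geq1-C/\kappa>0$.}
\item[(iii)] \emph{For $\kappa<(8d^2N)^{-1}$ one has $q=q_\Sigma=0$, and
$\ex{\Rtr\phi_0^*V\phi_x}$ decays exponentially in $|x|$, uniformly over all
$G$-valued functions $V$ of $U$.}
\item[(iv)] \emph{If $\dim G>0$, then $1-q\geq c/(1+\kappa)$. Thus the order
$1/\kappa$ in} (ii) \emph{is optimal.}
\end{itemize}
By (i), the transformation $g_x=V_x$ fixes the gauge completely, up to one
global rotation. By (ii), the Higgs field is ordered in this gauge.

\subsection{Block transformation}

Let $(U,\phi)$ be a configuration on $\mZ^3$ and let $L\geq3$ be odd. The
cubes $B_x$ of side $L$ centred at $x\in L\mZ^3$ tile the lattice. In each of
them we choose a base point $a$ which minimizes the gauge-invariant quantity
\[
 D(a)=\av_{y,z\in B_x}|U(a,y)U(y,z)-U(a,z)|\,,
\]
taking the minimizer with the smallest label. The radial gauge based at $a$ is
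\[
 R(x,y)=U(a,x)^*U(a,y)\,,\qquad y\in B_x\,,
\]
normalized so that $R(x,x)=1$. For neighbours $x,x'$ in $L\mZ^3$ we write
$y'=y+x'-x$ and define the {\bf block fields} by smearing over $y\in B_x$:
\begin{equation}\label{block}
\begin{aligned}
 U'_{xx'}&=\Pi\big(\av_yR(x,y)\,U(y,y')\,R(x',y')^*\,;\ U(x,x')\big)\,,\\
 \phi'_x&=\Pi\big(\av_yR(x,y)\phi_y\,;\ \phi_x\big)\,.
\end{aligned}
\end{equation}
The essential point is that $R$ and $U'$ do not depend on $\phi$. By
\eqref{Pi1}, $(U',\phi')$ transforms as a configuration on $L\mZ^3$, and
$U'_{x'x}=U'^{\,*}_{xx'}$. The construction commutes with the translations and
the coordinate reflections which preserve $L\mZ^3$. We put
\begin{equation}\label{s}
 s(x,y)=\phi_x'^{\,*}R(x,y)\phi_y\,,\qquad
 W'_{xx'}=\phi_x'^{\,*}U'_{xx'}\phi'_{x'}\,.
\end{equation}
Omitting the second argument of $\Pi$, we then have
\begin{equation}\label{W'}
 \Pi\big(\av_ys(x,y)\big)=1\,,\qquad
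 W'_{xx'}=\Pi\big(\av_ys(x,y)\,W(y,y')\,s(x',y')^*\big)\,.
\end{equation}

\subsection{Pointwise estimates}

For a maximal straight path $\gamma$ in $B_x\cup B_{x'}$ let
$S_\gamma=\sum_{e\in\gamma}|W_e-1|$. Define
\[
 Z=\sum_{i=1}^3\av_{\gamma\parallel e_i}S_\gamma\,,\qquad
 X=\sum_{i=1}^3\av_{\gamma\parallel e_i}\min(1,S_\gamma)\,,\qquad
 I=\av_{y\in B_x}\sum_{e\in[y,y']}\pr W_e\,.
\]
We claim that for every configuration
\begin{gather}
 |W'_{xx'}-1|\leq CX\leq CZ\,,\label{rough}\\
 |s(x,y)-1|\leq C_LZ\,,\qquad |W'_{xx'}-1-I|\leq C_LZ^2\,.\label{fine}
\end{gather}
Note that the constant in \eqref{rough} is independent of $L$.

If $y,z$ are independent and uniform in $B_x$, each leg of the staircase
between them lies on a uniformly distributed line of the block. Therefore
\[
 \av_{y,z}|W(y,z)-1|\leq CX\,,\qquad\text{and likewise}\qquad
 \av_y|W(y,y')-1|\leq CX\,.
\]
The quantity $D$ is unchanged if $U$ is replaced by $W$. Hence
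$\av_aD(a)\leq CX$, and the chosen base point satisfies $D(a)\leq CX$. This
gives $\av_{y,z}|W(a,y)-W(a,z)|\leq CX$. Now $R(x,y)\phi_y$ equals $W(a,y)$ up
to a left factor independent of $y$. The first bound in \eqref{Pi2} thus
yields
\[
 |s(x,y)-1|\leq C\av_z|W(a,y)-W(a,z)|\,.
\]
This proves the first bound in \eqref{fine}, and also
$\av_y|s(x,y)-1|\leq CX$. The same holds for $x'$, so \eqref{rough} follows
from \eqref{W'} and \eqref{Pi2}.

For the remaining bound, expand the last average in \eqref{W'}. Up to an error
of at most $C_LZ^2$ it equals
\[
 1+\av_y\Big[\big(s(x,y)-1\big)+\sum_{e\in[y,y']}(W_e-1)
 +\big(s(x',y')^*-1\big)\Big]\,.
\]
The first identity in \eqref{W'} and the second bound in \eqref{Pi2} give
$|\pr\av_ys(x,y)|\leq C_LZ^2$, and similarly for $x'$. Another use of
\eqref{Pi2} completes the proof of \eqref{fine}.

\subsection{Contraction}

We start from the fields in $\Sigma$ and iterate \eqref{block}. Suppose that
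some steps have been made, leading to a field $W$ on $\ell\mZ^3$, and measure
lengths in units of $\ell$. The field $W$ is stationary, and $W_{0e_i}$ has
range $2$. The reflection in $x_i=\frac12$ maps $W_{0e_i}$ to its inverse, so
it changes the sign of $\pr W_{0e_i}$. Put
\[
 \vep=\max_i\|W_{0e_i}-1\|\,,\qquad \zeta=\max_i\big\||W_{0e_i}-1|^2\big\|\,,
\]
and let $\vep'$, $\zeta'$ be these quantities after one more step, with factor
$L$. We shall prove that
\begin{align}
 \vep'&\leq CL^{-1/2}\vep+C_L\zeta\,,\label{c1}\\
 \vep'&\leq C\vep+C_L\vep^2\,,\label{c2}\\
 \zeta'&\leq CM^{-1/2}\vep+C_L\vep^2\qquad\text{if } L=M^{19},\ M\geq C\,.\label{c3}
\end{align}

Take $x=0$ and, say, $x'=Le_1$. Then $I=\sum_th_t\tau_1^t\Psi$, where
$0\leq h_t\leq1$, at most $2L$ of the $h_t$ are nonzero, and $\Psi$ is the
average of $\pr W_{y,y+e_1}$ over a transverse $L\times L$ square. We apply
statement (a), with the directions $1,2,3$, to each real component. As
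$(1+|y|)^{-3}$ is summable over $\mZ^2$, \eqref{odd} gives
$\|\Psi\|^2\leq C\vep^2L^{-2}$. Then \eqref{line} gives
\begin{equation}\label{I}
 \|I\|\leq CL^{-1/2}\vep\,.
\end{equation}
Since $\|Z^2\|\leq C_L\zeta$, estimate \eqref{c1} follows from \eqref{fine}.

Next apply (b), with the directions $1,2,3,4$, to $|W_e-1|$ minus its mean.
For parallel links at distance $r$ the covariance is at most
$C\vep^2(1+r)^{-2}$. Summation over a line and over the two blocks gives
\begin{equation}\label{var}
 \Var S_\gamma\leq CL\vep^2\,,\qquad \Var Z\leq C\vep^2\,,
\end{equation}
while $\ex{S_\gamma},\ex{Z}\leq CL\vep$. Using \eqref{fine} when
$Z\leq2\ex{Z}$, and \eqref{rough} otherwise, we get
\[
 |W'_{xx'}-1|\leq|I|+C_L\ex{Z}^2+C|Z-\ex{Z}|\,.
\]
With \eqref{I} and \eqref{var} this proves \eqref{c2}.

Finally, for $\gamma\parallel e_i$ let $O$ be $\min(1,S_\gamma)$ minus its
mean. Then $|O|\leq1$ and $\|O\|^2\leq\Var S_\gamma\leq CL\vep^2$. After a
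translation, $O$ has range $2$ with respect to the three directions
$\{1,2,3,4\}\setminus\{i\}$, and it depends only on variables in $\Sigma$. The
variable $X-\ex{X}$ is a combination, with coefficients in $[0,1]$, of at most
six averages $O_Q$ of the kind considered in (c). Hence
$\|X^2\|\leq CM^{-1/2}\vep+C_L\vep^2$, and \eqref{c3} follows from
\eqref{rough}.

We now make two steps, the first with factor $L=M^{19}$ and the second with
factor $L_0$, where $M$ and $L_0$ are odd. Applying \eqref{c2} and \eqref{c3}
to the first step and \eqref{c1} to the second, we find
\[
 \vep''\leq\big(CL_0^{-1/2}+C_{L_0}M^{-1/2}+C_{L_0}C_L\,\vep\big)\,\vep\,.
\]
Choose $L_0$, then $M$, and then $\vep_*>0$, so that each term in the bracket
is at most $\frac16$ for $\vep\leq\vep_*$. These choices depend only on $d$
and $G$. By \eqref{link} the initial value of $\vep$ is at most $\vep_*$ if
$\kappa\geq\kappa_0(d,G)$. We alternate the two factors. The values $\vep_k$
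after $k$ steps satisfy $\vep_{2j+2}\leq\frac12\vep_{2j}$ and
$\vep_{2j+1}\leq C\vep_{2j}$, so
\begin{equation}\label{sum}
 \sum_{k\geq0}\vep_k\leq C\kappa^{-1/2}\,.
\end{equation}

\subsection{The dressing}

For $x\in\Sigma$ let $x^0=x$, and let $x^{k+1}$ be the centre of the block
containing $x^k$ in step $k+1$. Let $R_k$ and $s_k$ be the values of $R$ and
$s$ for the pair $(x^{k+1},x^k)$. For large $k$ we have $x^k=0$ and $R_k=1$,
so the product
\[
 \widetilde V_x=R_{k-1}\cdots R_1R_0
\]
stabilizes. It depends only on $U$ and the labels, it transforms as in (i),
and $\widetilde V_0=1$. If $\phi^{(k)}$ is the Higgs field after $k$ steps,
\eqref{s} gives, for large $k$,
\[
 \widetilde V_x\phi_x=\phi^{(k)}_0\,s_{k-1}\cdots s_1s_0\,.
\]
By \eqref{fine}, $\|s_k-1\|\leq C\vep_k$. We use the last identity for $x$ and
for $0$, with the same $k$, and obtain from \eqref{sum}
\[
 \|\widetilde V_x-\phi_0\phi_x^*\|=\|\widetilde V_x\phi_x-\phi_0\|
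 \leq C\kappa^{-1/2}\,.
\]
To remove the labels, let $\overline V_x(U)$ be the mean of $\widetilde V_x$
over them. We define the {\bf smeared radial gauge} by
\[
 V_x=\Pi\big(\overline V_x\,;\ U(0,x)\big)\,.
\]
By \eqref{Pi1} it is covariant. By \eqref{Pi2} and Jensen's inequality it
satisfies \eqref{main} for $x\in\Sigma$.

A general $x\in\mZ^d$ is reached from $(x_1,x_2,x_3,0,\ldots,0)$ by $d-3$
segments parallel to the axes. For each segment we take an image under $\Gc$
of the dressing just constructed, and we multiply the factors. The errors add,
so (i) and \eqref{main} hold for all $x$.

\subsection{Separation of the regimes}

Conditional expectation is an orthogonal projection and $|\phi_0|^2=N$. Hence
$N(1-q_\Sigma)$ is the limit of the squared distance from $\phi_0$ to the
functions of the conditioning variables. For $x\in\Sigma$, $|x|\geq r$, the
field $V_x\phi_x$ is such a function. Thus \eqref{main} gives
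$1-q_\Sigma\leq C/\kappa$. Enlarging $\kappa_0$ if necessary, we obtain (ii).

For (iii), fix $U$. The conditional Haar density of a single $\phi_x$ is at
least $e^{-4dN\kappa}$. Any two such conditional laws are therefore within
total variation distance $4dN\kappa$, and Dobrushin's constant is at most
$8d^2N\kappa<1$. By his comparison theorem \cite[Ch.~8]{geo}, the influence of
the boundary condition in \eqref{q} on the mean of $\phi_0$ is exponentially
small in $r$, uniformly in $U$. Multiplying the boundary condition on the
right by $g$ multiplies this mean by $g$. Integration over $g$ shows that the
mean itself is exponentially small. This proves both assertions of (iii).

For (iv), condition on all variables except $\phi_0$. Denote the conditional
expectation by $\mathrm E$ and the logarithm of the conditional density by
$S$, and put $v^2=\mathrm E|\phi_0-\mathrm E\phi_0|^2$. Let $\partial$ be the
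derivative along $\phi_0e^{tT}$, with $T$ in the Lie algebra and $|T|=1$.
Integration by parts gives
\[
 \mathrm E(\partial S)^2=-\mathrm E\,\partial^2S\leq C\kappa\,,\qquad
 (\mathrm E\phi_0)T=-\mathrm E\big[(\phi_0-\mathrm E\phi_0)\,\partial S\big]\,.
\]
Hence $1=\mathrm E|\phi_0T|\leq v+v\sqrt{C\kappa}$. As
$N(1-q)\geq\ex{v^2}$, statement (iv) follows.

We note two consequences. First, $q$ and $q_\Sigma$ cannot be analytic along
any path from the strip $\kappa<(8d^2N)^{-1}$ to the region
$\kappa\geq\kappa_0$, whichever periodic states are chosen on the way. This
includes the paths of \cite{os,fs}, along which local expectations are
analytic.

Second, let $d=4$ and $x\in\Sigma$. In \cite{gm17} the energy $E(x)$ of two
static charges joined by $V_x$ is defined by
\[
 e^{-E(x)}=\frac1N\,\big\langle\Rtr U_{0e_4}\,(\tau_4V_x)\,U_{x+e_4,x}\,V_x^*\big\rangle\,.
\]
The theory is said to have separation-of-charge confinement if this energy
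diverges with $|x|$ for every dressing built from the spatial links alone.
Inserting $\phi\phi^*$ at the four corners, we obtain a product of four
unitary matrices. By \eqref{main} and \eqref{link} each is within
$C\kappa^{-1/2}$ of $1$ in the norm $\|\cdot\|$. For $\kappa_0$ large enough
we therefore have $E(x)\leq C/\kappa$ for all $x$. This type of confinement is
absent for $\kappa\geq\kappa_0$, at every $\beta$.

\section{Dirac dressing and group synchronization: comparative remarks}\label{dis}

In the noncompact abelian model of Kennedy and King \cite{kk} the dressing is
the exponential of a linear functional of the potential, and it corresponds to
the Landau gauge; see also the review \cite{bn}. That formula has no direct
meaning for compact link variables. For compact abelian models, transitions
detected by Wilson lines and loops have been studied rigorously by
Forsstr\"om \cite{for}. These are different observables.

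The relation $U_{xy}=\phi_xW_{xy}\phi_y^*$ presents $U$ as a noisy measurement
of $\phi_x\phi_y^*$. Recovering $\phi_0\phi_x^*$ from $U$ is known as group
synchronization. For independent noise it was solved in three and more
dimensions by Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{abbe},
who average over random paths. Garban and Spencer \cite{gs} deduced long-range
order on the Nishimori line, which is our model at $\beta=0$. Their method may
well extend to the domain where the expansion of \cite{os} converges. However,
the value of $\kappa$ required there grows with $\beta$. In our result the
noise is correlated and no mass gap is assumed.

Several of our tools have precedents. Averages of the form \eqref{block} were
introduced by Ba{\l}aban \cite{bal}, and Tao and Tian \cite{tt} averaged
radial gauges of classical nonabelian connections. Reflection positivity in
coordinate and diagonal mirrors underlies the sliding-scale infrared bound of
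Aizenman and Duminil-Copin \cite{adc}, which is the model for statements (a)
and (b). It is also used by Qiu \cite{qiu}, who studies two-point functions of
spin models and selects reflection positive states by a variational argument.
In Appendix \ref{aprp}, the first step adapts the Vafa--Witten argument
against parity breaking \cite{vw} and uses strict positivity of the transfer
matrix, as in \cite{lue}. The last step is related to the use of chessboard
estimates for general ergodic states by Biskup and Koteck\'y \cite{bk}.

\section{Outlook}\label{out}

The dressing uses only three dimensions, but its analysis needs a fourth, in
\eqref{var} and \eqref{four}. Uniformity in $\beta$ for $d=3$ remains open.
We have not shown that the transition takes place on a single curve, nor that
separation-of-charge confinement holds wherever $q_\Sigma=0$. We also make no
claim about the minimal Landau or Coulomb gauge. Models with an unbroken
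subgroup would need a further idea, since the analogue of $W$ is then charged
under that subgroup.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}

\section*{Appendix}

\subsection{Reflection positivity of periodic states}\label{aprp}

We prove $\Gc$-invariance and \eqref{rp}. No labels are present here. Let
$\mu$ be a Gibbs state invariant under a lattice $\Lambda$ of finite index,
and let $\Lambda'\subseteq\Lambda$ also have finite index. Let $\ex{\cdot}_p$
be the measure \eqref{weight} on the torus $\mZ^d/p\Lambda'$. For a continuous
observable $f$ we have
\begin{equation}\label{press}
 \mu(f)\leq\liminf_{p\to\infty}\frac1{|\Lambda/p\Lambda'|}
 \log\Big\langle\exp\sum_{x\in\Lambda/p\Lambda'}\tau_xf\Big\rangle_p\,.
\end{equation}
Indeed, the marginals of the two measures inside a fundamental domain have
density ratio $\exp O(p^{d-1})$. So \eqref{press} follows from Jensen's
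inequality for $\mu$.

\emph{Step 1: symmetry of two adjacent layers.} Let $\mu$ be periodic, let
$H=\{x_1=\frac12\}$ and $\theta=\theta_H$. For each site or link $c$ of
$\mZ^{d-1}$, let $u_t(c)\in G$ be the variable at $c$ in the layer $x_1=t$,
parallel-transported to $H$ along direction $1$. Every gauge-invariant
observable is a function of finitely many $u_t(c)$, and $\theta$ exchanges
$u_t$ with $u_{1-t}$. The weight becomes
\[
 \prod_t\mathcal V(u_t)\prod_{t,c}k_c\big(u_t(c)u_{t+1}(c)^*\big)\,,
\]
where $\mathcal V$ collects the terms within a layer, $k_c=e^{\beta\Rtr}$ for
links and $k_c=e^{\kappa\Rtr}$ for sites.

Assume $\beta>0$. Every irreducible representation of $G$ occurs in a tensor
power of $\mathbb C^N\oplus\overline{\mathbb C^N}$, so all Fourier
coefficients of $k_c$ are strictly positive. For a finite set $D$ of sites and
links, the operator $K_D$ with kernel $\prod_{c\in D}k_c(u(c)u'(c)^*)$ is
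therefore positive. It acts by a positive scalar on the matrix coefficients of
each irreducible representation of $G^D$.

Let $J(u,u')$ be a real antisymmetric kernel on $G^D$, polynomial in the
matrix entries and their conjugates. Then $B=K_D^{-1/2}JK_D^{-1/2}$ is
anti-Hermitian and of finite rank. Put $F=J(u_0,u_1)/K_D(u_0,u_1)$. Take
$\Lambda=\Lambda'=n\mZ^d$, with $n$ a period of $\mu$ so large that the
translates of $D$ are disjoint.

The partition function of the torus is $\Tr\mathcal T^{np}$, where
$\mathcal T=K^{1/2}P\mathcal VPK^{1/2}\geq0$. Here $K$ is $K_D$ for a whole
layer, and $P$ is the projection onto gauge-invariant functions, produced by
the half-links in direction $1$. A factor $1+\ep F$ replaces $K_D$ by
$K_D^{1/2}(1+\ep B)K_D^{1/2}$. Let $\mathcal B$ be the tensor product of the
$p^{d-1}$ translates of $1+\ep B$ in a layer. H\"older's inequality for traces
gives
\[
 \Big\langle\prod_{x\in\Lambda/p\Lambda}(1+\ep\tau_xF)\Big\rangle_p
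 =\frac{\Tr(\mathcal B\mathcal T^n)^p}{\Tr\mathcal T^{np}}
 \leq\big(1+\ep^2\|B\|_{\rm op}^2\big)^{p^d/2}\,.
\]
By \eqref{press}, $\mu(\log(1+\ep F))\leq\frac12\ep^2\|B\|_{\rm op}^2$ for
small $\ep$ of either sign, so $\mu(F)=0$. Such $F$ are dense among the
continuous antisymmetric functions of $u_0|_D$, $u_1|_D$. Thus $\mu$ and
$\theta\mu$ agree on functions of $u_0,u_1$.

\emph{Step 2: continuation to all layers.} Suppose that two Gibbs states agree
on functions of the layers $u_t$, $t_0\leq t\leq t_1$, where $t_0<t_1$. Let a
continuous observable $f$ depend on these layers and on $u'=u_{t_1+1}|_D$.
Given all other variables, $u=u_{t_1}|_D$ has a density proportional to
$\omega(u,z)K_D(u,u')$. Here $\omega>0$ is continuous, and $z$ denotes the
finitely many other variables of the layers $t_0,\ldots,t_1$ which enter
$\omega$ or $f$.

The function $\int f\omega K_D\,du$ of $(z,u')$ is a uniform limit of sums
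$\sum_ia_i(z)b_i(u')$ with polynomial $b_i$. The conditional expectation of
$f$ is then a uniform limit of those of the functions
\[
 \omega(u,z)^{-1}\sum_ia_i(z)\,(K_D^{-1}b_i)(u)\,,
\]
which do not involve $u'$. Hence the two states agree on $f$. The same
argument works downwards.

By induction and gauge invariance, $\mu=\theta\mu$. This applies to all
mirrors through midpoints of links, so every periodic Gibbs state is
$2\mZ^d$-invariant. For $\beta=0$ the same conclusion is immediate: the
variables $W_e$, $\phi_x$ are independent and the Gibbs state is unique.

\emph{Step 3: an arbitrary mirror.} Let $H$ be any mirror, with normal $\nu$
and reflection $\theta$. By ergodic decomposition we may assume that $\mu$ is
ergodic for $2\mZ^d$. Fix continuous observables $f_1,\ldots,f_k$ and
$\delta>0$. By the ergodic theorem there is a finite $Q\subset2\mZ^d$ such
that
\[
 \psi=\sum_i\big|\av_{x\in Q}\tau_xf_i-\mu(f_i)\big|
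\]
satisfies $\mu(\psi)\leq\delta$. Translating $Q$, we may place $\psi$ strictly
between $H$ and $H+n\nu$, for some even $n$. Let
\[
 \Gamma=2\mZ^d\cap\nu^\perp\,,\qquad\Lambda=\Gamma\oplus n\mZ\nu\,,\qquad
 \Lambda'=\Gamma\oplus2n\mZ\nu\,.
\]

The mirrors $H+jn\nu$ cut the torus $\mZ^d/p\Lambda'$ into a ring of $2p$
slabs. The torus measure is reflection positive for each pair of opposite
mirrors. Indeed, each factor in \eqref{weight} either lies on one side, or is
bisected and has the form $\exp(t\Rtr h\,(\theta h)^*)$ with $t\geq0$ and $h$
on one side. The latter is a positive definite kernel.

We may therefore use the chessboard estimate \cite{fils}. It bounds the
expectation of a product of $2p$ functions, one in each slab, by the geometric
mean of the expectations obtained by reflecting one of them into all slabs.
For $\ep>0$ it gives
\[
 \Big\langle\exp\Big(-\ep\sum_{x\in\Lambda/p\Lambda'}\tau_x\psi\Big)\Big\rangle_p
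 \leq\ex{e^{-\ep S}}_p\,,\qquad
 S=\sum_{x\in\Lambda'/p\Lambda'}\tau_x(\psi+\theta\psi)\,.
\]
Let $\mu_{p,\ep}$ be the torus measure reweighted by $e^{-\ep S}$. It is
invariant under $\Lambda'$ and $\theta$, and reflection positive for $H$.
Jensen's inequality gives
$\log\ex{e^{-\ep S}}_p\leq-2\ep p^d\mu_{p,\ep}(\psi)$. Together with
\eqref{press} for $f=-\ep\psi$, this yields
$\limsup_p\mu_{p,\ep}(\psi)\leq\delta$.

Take weak limits along subsequences, first $p\to\infty$ and then $\ep\to0$. We
obtain a periodic Gibbs state $\mu'$ which is $\theta$-invariant and
reflection positive for $H$, with $\mu'(\psi)\leq\delta$. By Step 2 it is
$2\mZ^d$-invariant, so $|\mu'(f_i)-\mu(f_i)|\leq\delta$ for all $i$. Thus
$\mu$ is a weak limit of such states and inherits both properties. Positivity
extends to measurable observables by approximation in $L^2$.

\subsection{Decay estimates}\label{apdec}

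Here we prove statements (a) and (b) of Section \ref{dec}. Constants may
depend on $w$. We shall use repeatedly that an image of $F$ centred at
distance $r\geq w$ from a mirror $H$ has
\begin{equation}\label{os}
 \|gF\|_H^2\leq a_F(2r)\,.
\end{equation}

\emph{Differences.} Let $0\leq\alpha\leq m$ and $\bar r<\infty$. We first show
that
\begin{equation}\label{diff}
 A':=\max_i\sup_{r\leq\bar r}(1+r)^{\alpha+2}a_{\nabla_iF}(r)\leq CA\,,\qquad
 A:=\sup_{r\leq\bar r}(1+r)^\alpha a_F(r)\,.
\end{equation}
Take two images of $\nabla_iF$ whose centres differ by a vector $v$ with
$|v|\geq r$, where $C\leq r\leq\bar r$. By symmetry we may assume
$v_1\geq v_j\geq0$ for all $j$. The normals $\nu=e_1$ and $\nu=e_1+e_j$,
$j\neq1$, all satisfy $\nu\cdot v\geq cr$. Since
$\nabla_j=\tau_1^{-1}(\nabla_{e_1+e_j}-\nabla_1)$, the first image is a sum of
at most two terms $\pm\nabla_\nu F'$, where $F'$ is an image of $F$ with a
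nearby centre.

For each term take the mirror $H$ normal to $\nu$ which is nearest to the
midpoint of the centres, and orient $\nu$ towards $F'$. Up to sign, the term
is $\tau_\nu^t\nabla_\nu F''$ with $t\geq cr$, where $F''$ is an image of $F$
at distance at least $cr$ from $H$. By \eqref{mom} and
$\lambda^t(1-\lambda)\leq1/t$, its norm $\|\cdot\|_H$ is at most
$t^{-1}\|F''\|_H$. Hence \eqref{cs} and \eqref{os} give
\[
 a_{\nabla_iF}(r)\leq Cr^{-1}a_F(cr)^{1/2}a_{\nabla_iF}(cr)^{1/2}\,.
\]
For $r\leq C$ we use $a_{\nabla_iF}\leq4\|F\|^2\leq4A$. Thus
$A'\leq C\sqrt{AA'}+CA$, which proves \eqref{diff}.

\emph{Proof of} (a). Let $H_t$ be the mirror of antisymmetry shifted by
$te_1/2$, and put $c_t=\ex{\Psi\,\tau_1^t\Psi}$. For $t\geq2w$ we have
$c_t=-\|\Psi\|_{H_t}^2$. By \eqref{mom}, $|c_t|$ decreases in this range. The
sequence $c_t$ is even and positive definite, so
$\sum_t(1-|t|/T)_+c_t\geq0$. Letting $T\to\infty$ we find
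$\sum_{|t|\geq2w}|c_t|\leq\sum_{|t|<2w}c_t$. This proves \eqref{line}, and by
monotonicity
\begin{equation}\label{plane}
 \|\Psi\|_{H_t}^2\leq Ct^{-1}\|\Psi\|^2\,,\qquad t\geq2w\,.
\end{equation}

Normalize $\|F\|=1$ and define $A$ as in \eqref{diff} with $\alpha=m$. We have
to bound $A$ independently of $\bar r$. Let $\ep$ be small and
$1/\ep\leq t\leq\bar r$. Let $\Psi$ be the average of $\tau_yF$ over
$y\in\{0\}\times\{0,\ldots,n-1\}^{m-1}$, where $n=\lceil\ep t\rceil$.
Translations parallel to $H_t$ preserve $\|\cdot\|_{H_t}$, so \eqref{os} and
\eqref{diff} give
\[
 \|F-\Psi\|_{H_t}^2\leq Cn^2At^{-m-2}\leq C\ep^2At^{-m}\,.
\]
Splitting the sum at an arbitrary $r_1\geq1$, we also have
\[
 \|\Psi\|^2\leq n^{1-m}\sum_{y\in\mZ^{m-1},\ |y|_\infty<n}a_F(|y|)
 \leq Cn^{1-m}\big(r_1^{m-1}+A/r_1\big)\,.
\]
We combine these bounds with \eqref{plane}, choosing first $\ep$ and then
$r_1$. For every $\eta>0$ we obtain a constant $C_\eta$ such that
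\begin{equation}\label{eta}
 \|F\|_{H_t}^2\leq(\eta A+C_\eta)\,t^{-m}\,,\qquad 2w\leq t\leq\bar r\,.
\end{equation}
The values $t<1/\ep$ are absorbed in $C_\eta$. By antisymmetry the same bound
holds for $H_{-t}$. By monotonicity it also bounds $\|F\|_H^2$ for all more
distant parallel mirrors.

Now let $|g0|\geq r$ with $C\leq r\leq\bar r$. Among $e_1$ and $e_1\pm e_j$
there is a normal $\nu$ with $|\nu\cdot g0|\geq cr$. The corresponding mirror
$H$ nearest to the midpoint gives
\[
 |\ex{F\,gF}|\leq\ex{F\,\theta_HF}^{1/2}a_F(cr)^{1/2}\,.
\]
The centres of $F$ and $\theta_HF$ differ by a multiple of $\nu$, so their
first coordinates differ by at least $cr$. A mirror $H'$ normal to $e_1$,
midway between them, gives $\ex{F\,\theta_HF}\leq\|F\|_{H'}a_F(cr)^{1/2}$.
With \eqref{eta} we conclude that
\[
 A\leq C(\eta A+C_\eta)^{1/4}A^{3/4}+C\,,
\]
where $C$ is independent of $\eta$. For small $\eta$ this bounds $A$ and
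proves \eqref{odd}.

\emph{Proof of} (b). We first check that $\|O\|_H\to0$ as a mirror $H$ normal
to $e_1$ recedes to infinity. Use \eqref{diff} on the original lattice, with
$\ell=1$, $m=d$, $\alpha=0$ and $w$ large enough. It shows that
$\ex{\nabla_jO\cdot\tau_1^t\nabla_jO}\to0$. By the mean ergodic theorem, the
projection of $O$ onto the $\tau_1$-invariant functions is annihilated by
every $\nabla_j$. By ergodicity it equals $\ex{O}=0$. The monotone sequence
\eqref{mom} therefore has Ces\`aro limit zero, and the claim follows.

Return to the given $\ell$ and $m$. Write $O=O_++O_-$, with $O_\pm$ even and
odd under the reflection in $H=\{x_1=0\}$. Statement (a) applies to $O_-$. It
also applies to $\nabla_1O_+$, which is odd under the reflection in
$x_1=\frac12$. Hence, for $t\geq w+1$ and $m\geq3$,
\[
 \|\tau_1^tO\|_H\leq\|\tau_1^tO_-\|_H+\sum_{k\geq t}\|\tau_1^k\nabla_1O_+\|_H
 \leq C\|O\|\,t^{1-m/2}\,.
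\]
The same holds in each direction $\pm e_i$. Any two images at large distance
$r$ are separated by a coordinate mirror at distance $cr$ from both. This
gives the first bound in \eqref{even}, and the second follows from
\eqref{diff}.

\subsection{Fourth moments}\label{apfour}

We prove statement (c). The idea is that the product of two distant averages
varies slowly in direction $4$, which by \eqref{mom} forces its variance to be
small.

Put $b=M^{18}$, so that $L=Mb$, and divide $Q$ into $M^2$ squares of side $b$.
By \eqref{even} with $m=3$, each of these squares $Q'$ satisfies
\begin{equation}\label{sq}
 \|O_{Q'}\|\leq C\sigma b^{-1/2}\,.
\end{equation}
Let $Q_1$ and $Q_2=Q_1+jbe_2$ be two of them, with $|j|\geq4$. Let $Y$ be
$O_{Q_2}$ or $\tau_4O_{Q_2}$, and put $F_y=\tau_y\nabla_4O$. The main step is
the estimate
\begin{equation}\label{key}
 \sum_{y,y'\in Q_1}\ex{F_yF_{y'}Y^2}\leq C\sigma^2b^{2-1/6}\,.
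\end{equation}

We shall use three bounds, valid for $y\in Q_1$, $S\subseteq Q_1$ and mirrors
$H$ at distance at least $w+1$ from $y$:
\begin{equation}\label{three}
 \|F_y\|_H\leq\frac{C\sigma}{\operatorname{dist}(y,H)^{3/2}}\,,\qquad
 \Big\|\sum_{y\in S}F_y\Big\|\leq C\sigma|S|^{1/2}\,,\qquad
 \|F_yY^2\|\leq C\sigma b^{-1/2}\,.
\end{equation}
The first two follow from \eqref{even} and \eqref{os}. For the third, take a
mirror $H$ normal to $e_2$ midway between the squares. We apply \eqref{even}
to $F_y^2-\ex{F_y^2}$, whose norm is at most $4\sigma$. Since $|F_y|\leq2$ and
$|Y|\leq1$, \eqref{cs} and \eqref{sq} give
\[
 \ex{F_y^2Y^4}\leq4\|Y\|^2+\big\|F_y^2-\ex{F_y^2}\big\|_H\|Y\|\leq C\sigma^2/b\,.
\]

Next we need a geometric remark. For $y,y'\in Q_1$, one of the normals
$\nu=e_2\pm e_3$ satisfies $|\nu\cdot(y-y')|\geq|y-y'|$. Since $|j|\geq4$, a
mirror with this normal which passes between $y$ and $y'$ leaves all variables
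of $Y$ on one side. So, if $|y-y'|\geq C$, some mirror at distance $c|y-y'|$
from both points separates one of $F_y$, $F_{y'}$ from the other one and from
$Y$. By \eqref{cs} and the first and third bounds in \eqref{three},
\begin{equation}\label{near}
 |\ex{F_yF_{y'}Y^2}|\leq C\sigma^2b^{-1/2}(1+|y-y'|)^{-3/2}\,.
\end{equation}
For $|y-y'|\leq C$ this holds by the ordinary Cauchy--Schwarz inequality.

Divide $Q_1$ into cells of side $r=b^{2/3}=M^{12}$. The same separation is
possible for two whole cells $S$, $S'$ at distance $t\geq Cr$. The first two
bounds in \eqref{three} then give
\begin{equation}\label{far}
 \Big|\sum_{y\in S,\ y'\in S'}\ex{F_yF_{y'}Y^2}\Big|
 \leq C\,r^2\sigma t^{-3/2}\cdot\sigma r\,.
\end{equation}
By \eqref{near}, the pairs of cells at distance less than $Cr$ contribute at
most $C\sigma^2b^2(r/b)^{1/2}$ to \eqref{key}. By \eqref{far}, the other pairs
contribute at most $C\sigma^2b^2\,b^{1/2}/r$. Both expressions equal
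$C\sigma^2b^{2-1/6}$, and \eqref{key} is proved.

Let $\psi=O_{Q_1}O_{Q_2}$. We have
$\nabla_4\psi=(\nabla_4O_{Q_1})O_{Q_2}+(\tau_4O_{Q_1})\nabla_4O_{Q_2}$.
Applying \eqref{key} to the first term, and to the second with the squares
exchanged, we obtain
\[
 \|\nabla_4\psi\|^2\leq C\sigma^2b^{-2-1/6}\,.
\]
As $\psi$ lies in the mirror $x_4=0$, \eqref{mom} and
$1-\lambda^t\leq t(1-\lambda)$ give
\[
 \Var\psi-\Cov(\psi,\tau_4^t\psi)\leq\tfrac12\,t\,\|\nabla_4\psi\|^2\,.
\]
After a translation, $\psi$ has range $2$ at the scale $L\ell$. By
\eqref{even} at that scale, the covariance is at most $\frac12\Var\psi$ when
$t$ is a sufficiently large fixed multiple of $L$. Also
$|\ex{\psi}|\leq\sigma^2$. Hence
\[
 \|\psi\|\leq C\sigma L^{1/2}b^{-1-1/12}+\sigma^2=C\sigma(LM)^{-1/2}+\sigma^2\,.
\]

Finally, by convexity, $O_Q^2$ is at most the average of $O_{Q_1}O_{Q_2}$ over
all ordered pairs of squares lying in a common row parallel to $e_2$. The
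pairs with $|j|\geq4$ have just been estimated. The others form a fraction at
most $7/M$, and for them \eqref{sq} gives
$\|O_{Q_1}O_{Q_2}\|\leq C\sigma(M/L)^{1/2}$. This proves \eqref{four}.

\end{document}
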